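\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W[1]}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\unsat}{\mathrm{unsat}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\deftask}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\title{Exponential Lower Bounds for Multicut and\\ Directed Feedback Sets via Tight Packings}
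\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the running time of graph separation algorithms must depend on the solution size~$k$. The standard evidence against algorithms with running time $2^{o(k)} \cdot n^{\Oh(1)}$ for \textsc{Multicut} and \textsc{Directed Feedback Vertex Set} rested on the Exponential Time Hypothesis, which recent preprints refute. We show that such algorithms are nevertheless impossible unless $\FPT = \Wone$. For undirected \textsc{Multicut} we exclude even an approximation scheme with this running time. The edge version remains hard on graphs that become a forest after removing one vertex. In the directed setting the lower bound already holds for \textsc{Skew Multicut} on acyclic digraphs, so the classic $4^k \cdot n^{\Oh(1)}$ algorithm for that problem is optimal up to the base of the exponent. Both proofs construct a packing of obstructions that uses up the entire budget, and use it to check an arbitrary constraint on $r$ bits with only $\Oh(r)$ deletions.
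\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph*{Background and motivation}
Two of the central results of parameterized complexity concern graph separation. Chen, Liu, Lu, O'Sullivan, and Razgon~\cite{ChenLLOR08} solved \textsc{Directed Feedback Vertex Set} (DFVS) in time $4^k k! \cdot n^{\Oh(1)}$, where $k$ is the size of the solution. Their algorithm guesses an ordering of some terminals, and then solves a problem called \textsc{Skew Multicut} in time $4^k \cdot n^{\Oh(1)}$. Marx and Razgon~\cite{MarxR14}, and independently Bousquet, Daligault, and Thomass\'e~\cite{BousquetDT18}, proved that undirected \textsc{Multicut} is fixed-parameter tractable. The parameter dependence is still being improved for both problems~\cite{ChuLLPTX26,Factorial26}.

Until recently there was an accepted limit to such improvements. Both problems contain \textsc{Vertex Cover}, so the Exponential Time Hypothesis (ETH) excludes a running time of $2^{o(k)} \cdot n^{\Oh(1)}$; see~\cite{ImpagliazzoPZ01} and~\cite[Ch.~14]{Book15}. This argument is no longer available, as two preprints from October 2026 give subexponential algorithms for \textsc{3-SAT}~\cite{Claude26,OpenAI26}. Subexponential parameterized algorithms for many problems have followed~\cite{KunduPSXZ26}, among them \textsc{Cluster Editing}~\cite{FirbasS26} and undirected path and cycle problems~\cite{Paths26}.

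Some lower bounds have survived because they can be derived from $\FPT \neq \Wone$ instead~\cite{Molter26}. This is the case for \textsc{Set Cover} parameterized by the size of the universe, \textsc{Steiner Tree} parameterized by the number of terminals, and \textsc{Connected Vertex Cover}~\cite{Exactly26}, as well as for \textsc{Directed $k$-Path}~\cite{Paths26,Exactly26}. On which side do the separation problems fall? Can \textsc{Multicut} or DFVS be solved in subexponential parameterized time, and if not, does it help to tolerate a small error?

Since we quantify over the error and the exponent at the same time, we fix the terminology first. An algorithm is \emph{subexponential} if, given an instance of size~$N$ with budget~$k$ and an integer $d \geq 1$, it runs in time
\[
 g(d) \cdot 2^{k/d} \cdot N^{c}
\]
for a computable function~$g$ and an absolute constant~$c$. This covers every running time of the form $2^{k/s(k)} \cdot N^{\Oh(1)}$ with $s \geq 1$ computable, non-decreasing, and unbounded. A \emph{subexponential approximation scheme} is a subexponential algorithm that outputs a solution of size at most $(1+1/d)k$ whenever a solution of size at most~$k$ exists. An exact subexponential algorithm is a special case.

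\paragraph*{Results}
Our main result answers both questions for \textsc{Multicut}. An \emph{apex forest} is a graph that can be turned into a forest by deleting one vertex. Such graphs are planar and have treewidth at most two.

\begin{theorem}\label{thm:multicut}
Unless $\FPT = \Wone$, neither \textsc{Edge Multicut} nor \textsc{Vertex Multicut} has a subexponential approximation scheme. For \textsc{Edge Multicut} this holds even on apex forests.
\end{theorem}

The reduction preserves gaps. Under the Parameterized Inapproximability Hypothesis it therefore excludes a fixed approximation ratio $1+\delta$ in subexponential time (Corollary~\ref{cor:pih}). It also shows that the polynomial kernel for \textsc{Edge Multicut} on trees~\cite{BousquetDTY09} does not extend to apex forests, unless $\mathsf{NP} \subseteq \mathsf{coNP/poly}$ (Corollary~\ref{cor:kernel}).

For directed graphs, we show that exponential time is needed even when the ordering of the terminals is part of the input.

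\begin{theorem}\label{thm:directed}
Unless $\FPT = \Wone$, there is no subexponential algorithm for \textsc{Skew Multicut} on acyclic digraphs, for \textsc{Directed Feedback Arc Set}, or for \textsc{Directed Feedback Vertex Set}.
\end{theorem}

Table~\ref{table:summary} compares these bounds with known algorithms. For \textsc{Skew Multicut} they match up to the base of the exponent. For the other problems we do not address whether a single-exponential running time can be achieved. None of our proofs depends on the status of ETH.

\begin{table}[t]
\centering
\caption{Each problem can be solved in time $f(k) \cdot n^{\Oh(1)}$. The last column states what is impossible in subexponential time if $\FPT \neq \Wone$. For recent progress on the factorial in the directed feedback problems, see~\cite{Factorial26}.}\label{table:summary}
\medskip
\begin{tabular}{@{}llll@{}}\toprule
Problem & $f(k)$ & Reference & Excluded here \\ \midrule
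\textsc{Edge Multicut} & $k^{\Oh(k)}$ & \cite{ChuLLPTX26} & approximation scheme \\
\textsc{Vertex Multicut} & $k^{\Oh(k)}$ & \cite{ChuLLPTX26} & approximation scheme \\
\textsc{Skew Multicut} & $4^k$ & \cite{ChenLLOR08,Book15} & exact algorithm \\
\textsc{Directed Feedback Arc Set} & $4^k \cdot k!$ & \cite{ChenLLOR08} & exact algorithm \\
\textsc{Directed Feedback Vertex Set} & $4^k \cdot k!$ & \cite{ChenLLOR08} & exact algorithm \\ \bottomrule
\end{tabular}
\end{table}

The closest earlier work on these problems concerns kernelization. Cygan et al.~\cite{CyganKPPW14} ruled out polynomial kernels for \textsc{Multicut}, and two recent preprints do the same for DFVS~\cite{Compression26,NoKernel26}. Like ours, such reductions have to select one of many objects using a small budget. A kernelization lower bound does not by itself bound the running time, however. It tolerates a budget that is polynomial in the number of bits that name the selected object, whereas we need a linear budget. For Theorem~\ref{thm:multicut}, the construction must moreover withstand a linear number of additional deletions.

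\paragraph*{Techniques}
The outer argument is the one used in~\cite{Paths26,Exactly26}. The underlying idea of scaling the parameter by a logarithm goes back at least to Cai and Juedes~\cite{CaiJ03}. Suppose that $t$-\textsc{Clique} on $n$ vertices reduces to instances with budget $f(t) \log n$. A subexponential algorithm then solves these instances in FPT time. Writing each vertex of the clique as a string of $\Oh(\log n)$ bits, we are left with the following task: check that $r$ given bits form a row of an arbitrary table, at a cost of $\Oh(r)$ deletions.

All our instances contain $k$ obstructions of which no two can be destroyed by the same deletion. A solution of size~$k$ meets each of them exactly once, and a slightly larger solution meets most of them exactly once. When an obstruction is a long path, the position of its deleted edge stores a large number at unit cost. This encoding is familiar from hardness proofs for directed multicut problems~\cite{MarxR14,PilipczukW18}. Inequalities between stored numbers can be imposed for free. The difficulty is that an individual bit of a number is not a monotone function of that number.

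In the undirected construction, we let two components grow in opposite directions as the stored number~$x$ increases. We arrange pairs of vertices so that only the $x$-th pair is contained in their union. By choosing which pairs must be separated, we can make an arbitrary predicate of~$x$ decide whether the two components may be joined. This reads one bit at constant cost. Since different bits are read independently, an error-correcting code makes the construction robust.

In the directed construction we use only inequalities that point in one direction. We express membership in a table by a program that applies non-decreasing maps to a single number, where each bit selects one of two maps. Each step of this program is then simulated by four deletions.

\paragraph*{Organization}
Section~\ref{sec:prelims} defines the problems and the table systems from which we reduce. The undirected construction is given in Section~\ref{sec:undirected} and the directed one in Section~\ref{sec:directed}. We derive the two theorems in Section~\ref{sec:consequences}, discuss kernelization in Section~\ref{sec:kernels}, and list open questions in Section~\ref{sec:conclusion}.

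\section{Preliminaries}\label{sec:prelims}

We write $[n] = \{1,\dots,n\}$, and logarithms have base two. For background on parameterized complexity we refer to~\cite{Book15}. If $P$ is a path with $n$ edges, then $P(0),\dots,P(n)$ are its vertices in order.

\deftask{Edge Multicut}
{An undirected graph $G$, a set of vertex pairs called \emph{requests}, and an integer~$k$.}
{Find a set $X$ of at most $k$ edges such that no request has both of its vertices in one component of $G-X$, if there is one.}

A set that separates all requests is a \emph{multicut}, and $\OPT$ denotes the minimum size of a multicut. In \textsc{Vertex Multicut} we delete vertices instead. Our results hold whether or not vertices that occur in requests may be deleted.

\deftask{Skew Multicut}
{A digraph $D$, vertices $s_0,\dots,s_p$ and $t_0,\dots,t_p$, and an integer~$k$.}
{Find a set $X$ of at most $k$ arcs such that $D-X$ has no path from $s_i$ to $t_j$ for any $i \geq j$, if there is one.}

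\textsc{Directed Feedback Arc Set} and DFVS ask for at most $k$ arcs, respectively vertices, whose removal makes a digraph acyclic. All our lower bounds apply equally to the decision versions of these problems.

A \emph{binary CSP} $\Phi$ consists of a set of variables, an explicitly listed alphabet~$\Sigma$, and $m \geq 1$ constraints. A constraint names two distinct variables and lists the pairs of symbols allowed for them. We write $\unsat(\Phi)$ for the minimum number of constraints violated by an assignment. Deciding whether $\unsat(\Phi)=0$ is $\Wone$-hard parameterized by~$m$. Indeed, $t$-\textsc{Clique} on a graph~$H$ is the instance with $t$ variables and $\Sigma = V(H)$, in which each of the $\binom t2$ pairs of variables must receive adjacent vertices.

We assume throughout that $|\Sigma| \geq 2$ and that every constraint allows at least one pair, since satisfiability is trivial to decide otherwise. We set $\ell := \lceil \log |\Sigma| \rceil$, so that $2^\ell \leq 2|\Sigma|$.

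\begin{definition}
A \emph{table of arity $r$} consists of a sequence of $r$ Boolean variables, called its \emph{scope}, and a non-empty list of strings in $\{0,1\}^r$, called its \emph{rows}. For a Boolean assignment~$\alpha$ and a table~$T$, let $\dist(\alpha,T)$ be the minimum Hamming distance between a row of~$T$ and the values that $\alpha$ gives to its scope. A \emph{table system} is a collection of tables of the same arity, which may share variables. It is \emph{satisfied} by~$\alpha$ if $\dist(\alpha,T)=0$ for all its tables~$T$.
\end{definition}

We pass from binary CSPs to table systems using the greedy code of Gilbert~\cite{Gilbert52}.

\begin{lemma}\label{lem:tables}
Given a binary CSP $\Phi$ with $m$ constraints, one can compute in polynomial time a system of $m$ tables of arity $16\ell$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\Phi$ is satisfiable, then so is the table system.
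\item For every Boolean assignment $\alpha$, at least $\unsat(\Phi)$ tables $T$ have $\dist(\alpha,T) \geq \ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first choose words $\code(\sigma) \in \{0,1\}^{8\ell}$ for $\sigma \in \Sigma$ with pairwise distance at least~$2\ell$. By Hoeffding's inequality, the fraction of words within distance $2\ell$ of a given word is at most $\exp(-2(2\ell)^2/(8\ell)) = e^{-\ell}$. As $|\Sigma| \cdot e^{-\ell} < 1$, the words can be chosen one at a time. Exhaustive search takes polynomial time because $2^{8\ell} \leq (2|\Sigma|)^8$.

Replace each variable of $\Phi$ by a block of $8\ell$ Boolean variables. Replace each constraint by a table on the two corresponding blocks, with a row $\code(\sigma)\code(\sigma')$ for each allowed pair $(\sigma,\sigma')$. Encoding a satisfying assignment of~$\Phi$ gives~(i).

For (ii), assign to each variable of $\Phi$ a symbol whose codeword is nearest to the value of its block under~$\alpha$. Suppose $\dist(\alpha,T) < \ell$, as witnessed by the row for $(\sigma,\sigma')$. The first block of~$T$ has distance less than $\ell$ from $\code(\sigma)$, and hence more than $\ell$ from every other codeword. Its variable therefore receives~$\sigma$. Likewise the second variable receives~$\sigma'$, so the constraint is satisfied. At least $\unsat(\Phi)$ constraints are not satisfied, which proves~(ii).
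\end{proof}

\section{Undirected hardness via Robust Table Lookup}\label{sec:undirected}

In this section we encode a table system as an instance of \textsc{Edge Multicut}. The second property below says that each extra deletion can conceal only one wrong bit, until $W$ extra deletions have been spent on the same table.

\begin{lemma}\label{lem:multicut}
Given a system of $m$ tables of arity~$r$ and an integer $W \geq 1$ in unary, one can compute in polynomial time an apex forest $G$ and a set of requests such that the following holds for $k := m(W+6r)$.
\begin{enumerate}[label=(\roman*)]
\item If the table system is satisfiable, then there is a multicut of size~$k$.
\item For every multicut $X$ there is a Boolean assignment $\alpha$ such that
\[
 |X| \;\geq\; k + \sum_{T} \min\{W, \dist(\alpha,T)\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The graph $G$ has an apex~$o$ and one gadget for each table. Different gadgets share only the apex. Fix a table~$T$ with rows $\rho_1,\dots,\rho_n$. By repeating a row if necessary, we may assume $n \geq 2$. All paths below have new internal vertices.

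Create a vertex $c_T$ and $W$ \emph{selector paths} of length~$n$. Each selector path~$S$ runs from $S(0)=o$ to $S(n)=c_T$. We call a pair $(T,j)$ with $j \in [r]$ a \emph{column}, and its variable is the $j$-th variable in the scope of~$T$. For each column, create five vertices $h,h^0,h^1,a^0,a^1$ and the following six paths:
\begin{itemize}
\item a path $Q$ of length $n$ from $Q(0)=c_T$ to $Q(n)=h$;
\item the path $h^0\,h\,h^1$ of length two;
\item for each $\beta \in \{0,1\}$, a path $P^\beta$ of length $n$ from $P^\beta(0)=h^\beta$ to $P^\beta(n)=o$;
\item for each $\beta \in \{0,1\}$, the path $h^\beta\,a^\beta\,o$ of length two.
\end{itemize}
We omit the column from the notation when it is clear. After removing~$o$, the gadget of~$T$ is a tree rooted at~$c_T$. Hence $G$ is an apex forest.

For every table $T$, every selector path $S$ of~$T$, every column $(T,j)$, and every $\beta \in \{0,1\}$, we add these requests:
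\begin{enumerate}[label=\textbf{R\arabic*}]
\item $\{o,c_T\}$ and $\{h^0,h^1\}$; \label{r:basic}
\item $\{S(i),Q(i)\}$ for $1 \leq i \leq n$; \label{r:q}
\item $\{S(i),P^\beta(i)\}$ for $0 \leq i \leq n-1$; \label{r:p}
\item $\{Q(i),P^\beta(i-1)\}$ for each $i \in [n]$ such that the $j$-th bit of $\rho_i$ is $1-\beta$; \label{r:row}
\item $\{h,a^\beta\}$. \label{r:report}
\end{enumerate}
One more type of request ties the tables together:
\begin{enumerate}[label=\textbf{R\arabic*},start=6]
\item for each ordered pair of distinct columns with the same variable, the vertex $a^0$ of the first column together with the vertex $a^1$ of the second. \label{r:agree}
\end{enumerate}

The selector paths and the six paths of each column are called \emph{guards}. There are $k$ guards, and they partition $E(G)$. The two ends of each guard form a request. For the selector paths and for $h^0hh^1$ this is~\ref{r:basic}. For $Q$ it is \ref{r:q} with $i=n$. For $P^\beta$ and $h^\beta a^\beta o$ it is \ref{r:p} with $i=0$. Consequently, every multicut contains an edge of every guard.

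\medskip\noindent\emph{Proof of (i).}
Let $\alpha$ satisfy the system. For each table~$T$, let $x = x_T$ be the index of a row that agrees with~$\alpha$. On each selector path of~$T$, and on the paths $Q,P^0,P^1$ of each of its columns, delete the edge between positions $x-1$ and~$x$. In a column whose variable has value~$b$, also delete the edges $hh^{1-b}$, $h^ba^b$, and $a^{1-b}o$. This removes one edge from each guard. The remaining graph has the following components.
\begin{itemize}
\item The component $K_o$ of the apex. From each gadget it contains the vertices $S(i)$ with $i<x$, the vertices $P^0(i)$ and $P^1(i)$ with $i \geq x$, and the vertex $a^b$ of each column.
\item For each table, a component $K_T$ consisting of the vertices $S(i)$ with $i \geq x$ and $Q(i)$ with $i<x$.
\item For each column, a component $K_{T,j}$ consisting of the vertices $Q(i)$ with $i \geq x$ and $P^b(i)$ with $i<x$.
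\item For each column, a component $K'_{T,j}$ consisting of $a^{1-b}$ and the vertices $P^{1-b}(i)$ with $i<x$.
\end{itemize}
We check the requests in turn. For \ref{r:basic} we have $o \in K_o$, $c_T \in K_T$, $h^b \in K_{T,j}$, and $h^{1-b} \in K'_{T,j}$. A request of type~\ref{r:q} lies between $K_o$ and $K_T$ if $i<x$, and between $K_T$ and $K_{T,j}$ otherwise. A request of type~\ref{r:p} lies between $K_o$ and one of $K_{T,j},K'_{T,j}$ if $i<x$, and between $K_T$ and $K_o$ otherwise.

The vertices $Q(i)$ and $P^\beta(i-1)$ can only share the component~$K_{T,j}$. This requires $\beta=b$ and $i-1 < x \leq i$, that is, $i=x$. Since the $j$-th bit of $\rho_x$ is~$b$, this pair is not a request of type~\ref{r:row}. For~\ref{r:report}, the component $K_{T,j}$ contains~$h$ but neither $a^0$ nor~$a^1$. Finally, the two columns of a request of type~\ref{r:agree} have the same value~$b$. Thus exactly one of its two vertices lies in~$K_o$.

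\medskip\noindent\emph{Proof of (ii).}
Let $X$ be a multicut. For a table~$T$, let $e_T$ be the number of edges of $X$ in its gadget minus $W+6r$. Then $e_T \geq 0$ and $|X| = k + \sum_T e_T$. At most $e_T$ guards of the gadget contain more than one edge of~$X$.

Call $T$ \emph{intact} if $e_T < W$. For each intact table, fix a selector path $S$ that contains exactly one edge of~$X$, and define $x_T$ so that this edge is $S(x_T-1)S(x_T)$. Call a column \emph{clean} if its table is intact and each of its six guards contains exactly one edge of~$X$.

\begin{claim}\label{claim:read}
Let $(T,j)$ be a clean column and let $b$ be the $j$-th bit of $\rho_{x_T}$. Then the vertex $a^b$ of this column is connected to $o$ in $G-X$.
\end{claim}
\begin{claimproof}
Write $x = x_T$. Connectivity refers to $G-X$ throughout. The vertex $S(x)$ is connected to $c_T = Q(0)$. By~\ref{r:q}, the vertex $Q(x)$ is therefore not connected to~$Q(0)$. Since $Q$ contains only one edge of~$X$, it follows that $Q(x)$ is connected to $Q(n)=h$.

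Similarly, $S(x-1)$ is connected to $o = P^{1-b}(n)$. By~\ref{r:p}, the vertex $P^{1-b}(x-1)$ is not connected to~$o$. It is therefore connected to $P^{1-b}(0) = h^{1-b}$.

The pair $\{Q(x),P^{1-b}(x-1)\}$ is a request of type~\ref{r:row}, so $hh^{1-b} \in X$. As the column is clean, $hh^b \notin X$. Now~\ref{r:report} forces $h^ba^b \in X$. Using once more that the column is clean, we get $a^bo \notin X$.
\end{claimproof}

By Claim~\ref{claim:read} and~\ref{r:agree}, all clean columns with the same variable have the same bit~$b$. Let $\alpha$ assign this bit to the variable, and set variables without a clean column arbitrarily. For an intact table~$T$, the assignment agrees with $\rho_{x_T}$ on every clean column. At most $e_T$ of its columns are not clean, so $e_T \geq \dist(\alpha,T)$. For every other table we have $e_T \geq W$. Summing over all tables proves~(ii).
\end{proof}

Combining the two lemmas gives a gap-preserving reduction whose budget is linear in~$\ell$.

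\begin{lemma}\label{lem:gap}
Given a binary CSP $\Phi$ with $m$ constraints, one can compute in polynomial time an instance of \textsc{Edge Multicut} on an apex forest, with budget $k = 97m\ell$, such that $\OPT \geq k + \ell \cdot \unsat(\Phi)$. If $\Phi$ is satisfiable, then $\OPT = k$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:multicut} with $W=\ell$ to the system from Lemma~\ref{lem:tables}. Since $r=16\ell$, the budget is $m(\ell+96\ell)$. For every assignment, at least $\unsat(\Phi)$ terms of the sum in Lemma~\ref{lem:multicut}(ii) are equal to~$\ell$. The last statement follows from part~(i) of both lemmas.
\end{proof}

\section{Directed hardness via Monotone Programs}\label{sec:directed}

We now turn to \textsc{Skew Multicut}. As an intermediate model we use branching programs whose transitions preserve an order on the states. Read-once programs with a related monotonicity property were studied by Meka and Zuckerman~\cite{MekaZ13}. For us it is important that a variable may be read several times.

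\begin{definition}
A \emph{monotone program} with states $\{0,\dots,M\}$ is a sequence of $q$ steps. Step~$j$ consists of a Boolean variable~$z_j$, which it \emph{reads}, and two non-decreasing maps $f_j^0,f_j^1$ from $\{0,\dots,M\}$ to itself. Its \emph{run} on an assignment~$\alpha$ is given by $x_0=0$ and $x_j = f_j^{\alpha(z_j)}(x_{j-1})$. The program \emph{accepts} $\alpha$ if $x_q=0$.
\end{definition}

\begin{lemma}\label{lem:program}
For every system of $m$ tables of arity~$r$ there is a monotone program with $M=2^r$ and $q=m(2r+1)$ that accepts exactly the satisfying assignments. It can be computed in time polynomial in $2^r$ and the size of the system.
\end{lemma}
\begin{proof}
Identify a string $b_1\cdots b_r$ with the integer $\sum_i b_i2^{i-1} < M$. Every map will send $M$ to~$M$, so we only define the maps on states $x<M$. The tables are processed one after another, each in three phases.
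\begin{enumerate}
\item For $i=1,\dots,r$, read the value $b$ of the $i$-th variable of the scope and send $x$ to $\min\{x+b2^{i-1},M\}$.
\item Read any variable. Regardless of its value, send $x$ to the smallest row that is at least~$x$, or to~$M$ if there is none.
\item For $i=1,\dots,r$, read the value $b$ of the $i$-th variable again and send $x$ to $\max\{x-b2^{i-1},0\}$.
\end{enumerate}
All these maps are non-decreasing.

Let $v$ be the integer that $\alpha$ assigns to the scope, and suppose the table is entered in state~$x$. If the state $M$ occurs at any point, the table is left in state~$M$. Otherwise the second phase produces a row $y \geq x+v$, and the table is left in state $y-v \geq x$. Hence leaving in state~$0$ implies that $x=0$ and that $v$ is a row. Conversely, if $x=0$ and $v$ is a row, the states after the three phases are $v$, $v$, and~$0$. The lemma follows by induction over the tables.
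\end{proof}

\subsection{Skew multicut}

The next construction stores an upper bound on each state of a run. Because the maps are non-decreasing, upper bounds are enough to certify acceptance.

\begin{lemma}\label{lem:skew}
Given a monotone program with $q \geq 1$ steps and $M \geq 1$, one can compute in time polynomial in $q$ and~$M$ an instance of \textsc{Skew Multicut} on an acyclic digraph, with budget $k=4q+1$, that has a solution if and only if the program accepts some assignment.
\end{lemma}
\begin{proof}
We use two conventions. A \emph{rigid arc} from $u$ to~$v$ stands for $k+1$ internally disjoint paths of length two from $u$ to~$v$. A set of at most $k$ arcs misses one of these paths, so deleting arcs on them is useless. We may therefore treat rigid arcs as undeletable.

The terminals $s_0,\dots,s_{3q+2}$ and $t_0,\dots,t_{3q+2}$ are new vertices. To give a vertex $v$ \emph{floor}~$i$ means to add a rigid arc from $s_i$ to~$v$. To give it \emph{ceiling}~$i$ means to add a rigid arc from $v$ to~$t_{i+1}$. The terminals have no other arcs. Call a path \emph{forbidden} if its first vertex has a floor that is strictly larger than a ceiling of its last vertex. The task is then to destroy all forbidden paths.

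\medskip\noindent\emph{Construction.}
A \emph{track} is a directed path $P(0) \to \dots \to P(M+1)$ of deletable arcs. Create a track $A_j$ for each $0 \leq j \leq q$, and two tracks $B_j^0,B_j^1$ for each $j \in [q]$. On every track with subscript~$j$, give the first vertex floor $3j+2$ and the last vertex ceiling~$3j$. In addition, give $A_q(1)$ ceiling~$3q$.

For $j \in [q]$ and $b \in \{0,1\}$, let $\lambda_j^b := 3j-2-b$. These numbers are non-negative and pairwise distinct. Create a deletable arc $e_j^b = (u_j^b,v_j^b)$ on two new vertices, called a \emph{switch}. Give $u_j^b$ floor $\lambda_j^b$ and give $v_j^b$ ceiling~$\lambda_j^b$. Finally, for all such $j$ and~$b$, add the following rigid arcs:
\begin{enumerate}[label=\textbf{A\arabic*}]
\item $A_{j-1}(x) \to B_j^b(f_j^b(x))$ for $0 \leq x \leq M$; \label{a:map}
\item $B_j^b(x) \to A_j(x)$ for $0 \leq x \leq M$; \label{a:copy}
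\item $B_j^b(M+1) \to u_j^b$; \label{a:switch}
\item $v_j^b \to u_i^{1-b}$ for each $i \in [q]$ with $z_i=z_j$ and $\lambda_j^b > \lambda_i^{1-b}$. \label{a:agree}
\end{enumerate}
Note that \ref{a:agree} includes the arc $v_j^0 \to u_j^1$. The digraph is acyclic. A topological order starts with the terminals~$s_i$, continues with the tracks $A_0,B_1^0,B_1^1,A_1,\dots,A_q$ and then the switches by decreasing value of~$\lambda$, and ends with the terminals~$t_i$.

If exactly one arc of a track $P$ is deleted, namely $(P(x),P(x+1))$, we write $\val(P)=x$. In that case we call $P(0),\dots,P(x)$ the \emph{prefix} of~$P$, and the other vertices its \emph{suffix}.

\begin{claim}
If the instance has a solution, then the program accepts some assignment.
\end{claim}
\begin{claimproof}
Let $X$ be a solution of size at most~$k$. Every track is a forbidden path, so it contains an arc of~$X$. If $z_i=z_j$, then the switches $e_i^0$ and $e_j^1$, together with the arc of type~\ref{a:agree} between them, form a forbidden path. Hence
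\begin{equation}\label{eq:switch}
 X \cap \{e_i^0,e_j^1\} \neq \emptyset \qquad \text{whenever } z_i=z_j.
\end{equation}
There are $3q+1$ tracks and $q$ pairs $\{e_j^0,e_j^1\}$. Since $k=4q+1$, the set $X$ contains exactly one arc from each of them. Let $b_j$ be the bit with $e_j^{b_j} \notin X$. By~\eqref{eq:switch}, we have $b_i=b_j$ whenever $z_i=z_j$. So there is an assignment $\alpha$ with $\alpha(z_j)=b_j$ for all~$j$.

Fix $j \in [q]$ and let $b=b_j$. We show that
\begin{equation}\label{eq:step}
 f_j^b(\val(A_{j-1})) \;\leq\; \val(B_j^b) \;\leq\; \val(A_j).
\end{equation}
Suppose the first inequality fails. Then an arc of type~\ref{a:map} leads from the last vertex of the prefix of $A_{j-1}$ into the suffix of~$B_j^b$. From there we can continue along the suffix, the arc of type~\ref{a:switch}, and the switch~$e_j^b$. This gives a path that avoids~$X$ from $A_{j-1}(0)$, which has floor $3j-1$, to~$v_j^b$, which has ceiling at most $3j-2$. Such a path is forbidden.

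Suppose the second inequality fails. Then an arc of type~\ref{a:copy} leads from the last vertex of the prefix of $B_j^b$ into the suffix of~$A_j$. This gives a path that avoids~$X$ from floor $3j+2$ to ceiling~$3j$, which is also forbidden.

Let $x_0,\dots,x_q$ be the run on~$\alpha$. We have $x_0 = 0 \leq \val(A_0)$. As the maps are non-decreasing, \eqref{eq:step} gives $x_j \leq \val(A_j)$ for all~$j$ by induction. The first arc of $A_q$ is itself a forbidden path, so $\val(A_q)=0$. Hence $x_q=0$.
\end{claimproof}

\begin{claim}
If the program accepts some assignment, then the instance has a solution.
\end{claim}
\begin{claimproof}
Let $x_0,\dots,x_q$ be the run on an accepted assignment~$\alpha$. Call $B_j^b$ and $e_j^b$ \emph{active} if $b=\alpha(z_j)$, and \emph{inactive} otherwise. Delete all inactive switches. Delete one arc from each track, so that $A_j$ and the active track $B_j^b$ have value~$x_j$, while inactive tracks have value~$0$. This removes exactly $k$ arcs.

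Assign a level in $\{0,\dots,3q+2\}$ to each vertex of a track or switch, as follows.
\begin{center}
\begin{tabular}{@{}ll@{}}\toprule
Vertices & Level \\ \midrule
the prefixes of $A_j$, $B_j^0$, and $B_j^1$ & $3j+2$ \\
the suffixes of $A_j$ and of the inactive track $B_j^b$ & $3j$ \\
the suffix of the active track $B_j^b$, and both ends of the active switch $e_j^b$ & $\lambda_j^b$ \\
the tail $u_j^b$ of an inactive switch & $3q+2$ \\
the head $v_j^b$ of an inactive switch & $0$ \\ \bottomrule
\end{tabular}
\end{center}
The level of a vertex is at least its floor and at most its ceiling, where these exist. For $A_q(1)$ this uses $x_q=0$. It therefore suffices to show that levels do not decrease along the remaining arcs. They are constant along the remaining arcs of tracks and switches, so only rigid arcs need to be checked.

Consider an arc of type~\ref{a:map}. If it starts in the suffix of~$A_{j-1}$, then it starts at level $3j-3$, and all vertices of $B_j^b$ have at least this level. Otherwise it starts at level $3j-1$, in a position $x \leq x_{j-1}$. If $B_j^b$ is inactive, the arc ends at level at least~$3j$. If $B_j^b$ is active, then $f_j^b(x) \leq f_j^b(x_{j-1}) = x_j$, so the arc ends in the prefix, at level $3j+2$.

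An arc of type~\ref{a:copy} that starts in the prefix of $B_j^b$ ends in the prefix of~$A_j$, because $\val(B_j^b) \leq x_j$. One that starts in the suffix goes from level at most $3j$ to level at least~$3j$.

An arc of type~\ref{a:switch} either stays at level $\lambda_j^b$ or ends at the maximum level. An arc of type~\ref{a:agree} joins two switches for opposite values of the same variable, so one of them is inactive. The arc therefore starts at the minimum level or ends at the maximum level.
\end{claimproof}

The two claims together prove the lemma.
\end{proof}

\subsection{Directed feedback sets}

The passage to feedback problems uses standard transformations, which we include to confirm that they preserve the budget.

\begin{lemma}\label{lem:feedback}
\textsc{Skew Multicut} on acyclic digraphs reduces in polynomial time to \textsc{Directed Feedback Arc Set} and to \textsc{Directed Feedback Vertex Set}, without changing~$k$.
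\end{lemma}
\begin{proof}
Let $D$ be the acyclic digraph. We may assume that $k$ is less than its number of arcs. Obtain $D'$ by adding a rigid \emph{return arc} from $t_j$ to~$s_i$ for all $i \geq j$. Consider a set $X$ of arcs of~$D$.

If $D-X$ has a path from $s_i$ to $t_j$ with $i \geq j$, then a return arc closes it to a cycle of $D'-X$. Conversely, suppose there is no such path but $D'-X$ has a cycle. As $D$ is acyclic, the cycle alternates between return arcs and paths in $D-X$. Each of these paths leads from some $s_i$ to some $t_j$ with $j>i$, and return arcs do not decrease the index. This is impossible along a cycle. Hence $(D',k)$ is an equivalent instance of \textsc{Directed Feedback Arc Set}.

The line digraph of $D'$ has a vertex for each arc of~$D'$, and an arc from $e$ to $e'$ whenever the head of $e$ is the tail of~$e'$. A digraph is acyclic if and only if its line digraph is acyclic. Thus the feedback arc sets of $D'$ are exactly the feedback vertex sets of its line digraph.
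\end{proof}

\section{Consequences for Parameterized Algorithms}\label{sec:consequences}

We can now prove the theorems from the introduction. In both proofs we choose $d$ as a function of~$m$ alone, such that $2^{k/d}$ is at most linear in the size of the alphabet.

\begin{proof}[Proof of Theorem~\ref{thm:multicut}]
Suppose \textsc{Edge Multicut} on apex forests has a subexponential approximation scheme. Given a binary CSP~$\Phi$, compute the instance of Lemma~\ref{lem:gap}, which has $k=97m\ell$. Run the scheme with $d=98m$, so that $k/d < \ell$.

If $\Phi$ is satisfiable, the scheme returns a multicut of size at most $k+k/d < k+\ell$. If $\Phi$ is unsatisfiable, then every multicut has size at least $k+\ell$. Inspecting the output therefore decides~$\Phi$. Since $2^{k/d} \leq 2^\ell \leq 2|\Sigma|$, the total running time is $g(98m) \cdot |\Phi|^{\Oh(1)}$, with an exponent that does not depend on~$m$. This implies $\FPT=\Wone$.

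For \textsc{Vertex Multicut}, transform the same instance as follows. Replace each vertex $v$ by an independent set $I_v$ of $2k+1$ vertices. Replace each edge $uv$ by a vertex adjacent to all of $I_u \cup I_v$. Replace each request $\{u,v\}$ by all pairs with one vertex in $I_u$ and one in~$I_v$. Every edge multicut yields a vertex multicut of the same size, which contains no vertex of a request.

Conversely, a vertex multicut of size at most $2k$ misses some vertex in each set~$I_v$. The edges it represents form an edge multicut, since a surviving path between a request pair would lift to a path through these missed vertices. As $k+\ell \leq 2k$, the argument above applies unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Given a binary CSP~$\Phi$, apply Lemmas~\ref{lem:tables}, \ref{lem:program}, and~\ref{lem:skew} in sequence. For the feedback problems, also apply Lemma~\ref{lem:feedback}. The resulting instance has a solution if and only if $\Phi$ is satisfiable. We have $M = 2^{16\ell} \leq (2|\Sigma|)^{16}$ and $q=m(32\ell+1)$, so the reduction takes polynomial time. The budget is
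\[
 k \;=\; 4m(32\ell+1)+1 \;\leq\; 133m\ell.
\]
A subexponential algorithm run with $d=133m$ then decides $\Phi$ in time $g(133m) \cdot |\Phi|^{\Oh(1)}$, which implies $\FPT=\Wone$.
\end{proof}

The error excluded in the first proof shrinks as $m$ grows. It becomes an absolute constant if we start from a CSP with a gap. We use the Parameterized Inapproximability Hypothesis (PIH) of Lokshtanov et al.~\cite{LokshtanovRSZ20} in the following form: for some constant $0<\gamma \leq 1$, no FPT algorithm parameterized by~$m$ distinguishes satisfiable binary CSPs from those with $\unsat(\Phi) \geq \gamma m$.

\begin{corollary}\label{cor:pih}
Assuming PIH, there is a constant $\delta>0$ such that no subexponential algorithm for \textsc{Edge Multicut} on apex forests finds a multicut of size at most $(1+\delta)k$ whenever $\OPT \leq k$.
\end{corollary}
\begin{proof}
Let $\delta=\gamma/98$. In the instance of Lemma~\ref{lem:gap}, a satisfiable CSP gives $\OPT=k$. A CSP with $\unsat(\Phi) \geq \gamma m$ gives $\OPT \geq k+\gamma m\ell > (1+\delta)k$. Running the algorithm with $d=97m$ distinguishes the two cases in FPT time.
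\end{proof}

\section{Connections to Kernelization}\label{sec:kernels}

\textsc{Edge Multicut} has a polynomial kernel on trees~\cite{BousquetDTY09}, but it has none on general graphs unless $\mathsf{NP} \subseteq \mathsf{coNP/poly}$~\cite{CyganKPPW14}. Our construction shows that one vertex outside a forest already causes this change.

\begin{corollary}\label{cor:kernel}
Unless $\mathsf{NP} \subseteq \mathsf{coNP/poly}$, \textsc{Edge Multicut} parameterized by~$k$ has no polynomial compression on apex forests.
\end{corollary}
\begin{proof}
By the cross-composition theorem~\cite{BodlaenderJK14}, it suffices to express the logical OR of $p$ instances of \textsc{Clique} in polynomial time, using a budget polynomial in $\log p$ and the size of one instance. We may assume that all instances have the same number $n$ of vertices and the same target~$t$, with $2 \leq t \leq n$.

The disjoint union of the $p$ graphs has a clique of size~$t$ if and only if one of them does. If it has no edges, output a fixed no-instance. Otherwise write the question as a binary CSP with $m=\binom t2$ and $|\Sigma|=pn$. Lemma~\ref{lem:gap} gives an equivalent instance with $k=\Oh(n^2\log(pn))$.
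\end{proof}

This argument applies to any polynomial-time reduction whose budget is polynomial in $m$ and~$\ell$. In view of the kernel for trees, apex forests cannot be replaced by trees in Lemma~\ref{lem:gap} unless $\mathsf{NP} \subseteq \mathsf{coNP/poly}$.

\section{Conclusion}\label{sec:conclusion}

We showed that the exponential dependence on the solution size for \textsc{Multicut}, \textsc{Skew Multicut}, and the directed feedback problems follows from $\FPT \neq \Wone$. The reason is that these problems can check a table with exponentially many rows using a budget proportional to its arity. For \textsc{Multicut} the check tolerates errors, which also rules out subexponential approximation schemes.

The directed construction has no such tolerance, as one additional deletion can interrupt the simulated program. Does DFVS have a subexponential approximation scheme? Does \textsc{Directed Multiway Cut} obey a lower bound like that of Theorem~\ref{thm:directed}? Which approximation ratios for \textsc{Multicut} can be achieved in subexponential time?

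Finally, we have proved implications in one direction only. It would be interesting to know whether $\FPT=\Wone$ would in turn yield subexponential algorithms for these problems.

\end{document}
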